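\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\cont}{\mathfrak{c}}
\newcommand{\powerw}{\mathcal{P}(\omega)}
\newcommand{\pair}[1]{\langle #1 \rangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\non}{\mathrm{non}(\mathcal{N})}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\rest}{\!\restriction\!}

\newtheoremstyle{theorem}{11pt}{11pt}{}{}{\bfseries}{}{.5em}
     {\noindent\thmnumber{#2}. \thmname{#1}\thmnote{#3}}
\theoremstyle{theorem}

\newtheorem{ques}{Question}[section]
\newtheorem{lemma}[ques]{Lemma}
\newtheorem{thm}[ques]{Theorem}

\title{Separable quotients of function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A locally convex space has a separable quotient if one of its infinite-dimensional Hausdorff quotients is separable. K\k{a}kol and \'Sliwa asked whether the function space $C_p(K)$ has a separable quotient for every infinite compact space $K$. We prove that this is independent of ZFC. By duality, the question concerns closed linear spans of finitely supported measures. Under CH we construct a compactification of $\omega$ for which there is no such quotient, and we deduce a counterexample to the analogous question for the compact-open topology. After adding $\aleph_2$ random reals, on the other hand, $C_p(K)$ has a separable metrizable quotient for all infinite compact $K$.
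\end{abstract}

\maketitle

\section{Introduction}

For a Tychonoff space $X$, let $C_p(X)$ and $C_k(X)$ denote the space $C(X)$ of continuous real-valued functions with the pointwise and the compact-open topology, respectively. By a \emph{quotient} we always mean a quotient by a closed linear subspace of infinite codimension. A classical theorem of Rosenthal and Lacey says that the Banach space $C(K)$ has a separable quotient for every infinite compact space $K$. K\k{a}kol and \'Sliwa \cite{KS} raised the corresponding problem for the pointwise topology.

\begin{quote}
Does $C_p(K)$ have a separable quotient for every infinite compact space $K$?
\end{quote}

They showed that a counterexample has to be an Efimov space, that is, it contains neither a non-trivial convergent sequence nor a copy of $\beta\omega$. Banakh, K\k{a}kol and \'Sliwa \cite{BKS-metr} asked whether there is always a metrizable quotient. They found one when $K$ contains $\beta\omega$, and also for an Efimov space constructed from $\diamondsuit$. In \cite{BKS-JN} they characterized the existence of a quotient isomorphic to $c_0$ with the pointwise topology. Recent work on the problem includes \cite{KKS} and \cite{SS}. The question of whether $C_k(X)$ has a separable quotient for every infinite Tychonoff space $X$ was left open in \cite{KSaxon}. As far as we know, no counterexample to any of these questions has been given, even consistently.

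The purpose of this paper is to show that ZFC does not decide the problem for compact spaces, in either its separable or its metrizable form. We prove the following.

\begin{itemize}
 \item If a compact space $K$ maps continuously onto $[0,1]^{\non}$, then $C_p(K)$ has a metrizable quotient. Here $\non$ is the least size of a set of reals that is not Lebesgue null. (Theorem \ref{cube})
 \item After adding at least $\aleph_2$ random reals to any model of ZFC, $C_p(K)$ has a separable metrizable quotient for every infinite compact $K$. (Theorem \ref{positive})
 \item Under CH there is a zero-dimensional compactification $K$ of $\omega$ such that $C_p(K)$ has no separable quotient and no metrizable quotient. (Theorem \ref{example})
 \item Under CH there is an infinite countably compact space $X$ such that $C_k(X)$ has no separable quotient. (Theorem \ref{compactopen})
\end{itemize}

Our argument has parallels with the work of Dow and Hern\'andez-Guti\'errez on reversible filters \cite{DH}, where the issue is also whether a continuous bijection is open. They use duality to express the failure of openness as a proper inclusion. Then they deal with the $\cont$ possible bijections one at a time, in a way that later steps cannot undo, using either a map onto a large product or a tower. We use a diagonalization of this kind with the opposite aim. Our bijections go from quotients of $C_p(K)$ onto subspaces of $\R^\omega$, our inclusion is that of a linear span in its closure, and for the counterexample we make all these inclusions proper.

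The closest earlier construction is Talagrand's Grothendieck space $C(K)$ with no quotient $\ell_\infty$, also obtained from CH \cite{talagrand}. From it we borrow the idea of adding unions of disjoint clopen sets that are trivial on infinitely many terms of each previously considered sequence. The new step is Lemma \ref{step}, which forces a difference of two point masses into the closed span of a given sequence of measures, even if all cluster points of the sequence are non-atomic.

\section{Preliminaries and a characterization}

All spaces are Tychonoff. The dual of $C_p(X)$ is the space $L(X)$ of finitely supported signed measures on $X$. We give $L(X)$ the topology of pointwise convergence on $C(X)$. For $\mu\in L(X)$, the symbols $\mu^+$, $\mu^-$, $|\mu|$ and $\|\mu\|=|\mu|(X)$ have their usual meaning. A \emph{disjoint sequence on $X$} is a sequence $\pair{\mu_n:n<\omega}$ of elements of $L(X)$ of norm $1$ with pairwise disjoint supports.

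\begin{thm}\cite{BKS-JN}\label{JN}
Assume that there are $\mu_n\in L(X)$ of norm $1$ such that $\mu_n(f)\to0$ for all $f\in C(X)$. Then $C_p(X)$ has a quotient isomorphic to the subspace $c_0$ of $\R^\omega$.
\end{thm}

We need no forcing beyond the following standard facts; see \cite{kunen} and \cite[\S\S524, 525, 552]{fremlin}. The second statement is equivalent to its special case for the usual measure on $2^{\omega_1}$.

\begin{thm}\label{random}
Let $\kappa\geq\aleph_2$. After forcing with the measure algebra of $2^\kappa$, the following hold.
\begin{itemize}
 \item[(R1)] $\non=\aleph_1$.
 \item[(R2)] No compact space with a Radon probability measure is the union of $\aleph_1$ null sets.
\end{itemize}
\end{thm}

If $Z$ is a closed linear subspace of $C_p(X)$, then the topology of $C_p(X)/Z$ is the weak topology induced by the annihilator $Z^\perp\subset L(X)$; see \cite[IV.4.1]{schaefer}. A weak topology is metrizable only if the dual has countable dimension. Hence every metrizable quotient of $C_p(X)$ embeds in $\R^\omega$ and is separable. The next lemma plays the role of the characterization of reversible filters in \cite{DH}.

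\begin{lemma}\label{duality}
Let $X$ be a space.
\begin{itemize}
 \item[(a)] If some disjoint sequence on $X$ has a closed linear span in $L(X)$, then $C_p(X)$ has a metrizable quotient.
 \item[(b)] $C_p(X)$ has a separable quotient if and only if there are a disjoint sequence $\pair{\mu_n:n<\omega}$ on $X$ and a countable set $G\subset C(X)$ such that no non-zero element of $L(X)$ vanishes on $G\cup\bigcap_n\ker\mu_n$.
\end{itemize}
\end{lemma}
\begin{proof}
Given a disjoint sequence, let $Z=\bigcap_n\ker\mu_n$. This is a closed subspace of infinite codimension and $Z^\perp$ is the closure of the span of the $\mu_n$. The map $f\mapsto\pair{\mu_n(f):n<\omega}$ induces a continuous bijection of $C_p(X)/Z$ onto a subspace of $\R^\omega$. Both spaces carry weak topologies, so this bijection is open exactly when the span equals $Z^\perp$. This proves (a). If $G$ is as in (b), then $G\cup Z$ spans a dense subspace by the Hahn-Banach theorem, so $C_p(X)/Z$ is separable.

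Conversely, let $C_p(X)/Y$ be a separable quotient and take a countable $G$ with $G+Y$ dense. The space $Y^\perp$ is infinite-dimensional, and its elements that give no mass to the points of a given finite set form a subspace of finite codimension. So we can recursively choose a disjoint sequence in $Y^\perp$. Then $Y\subset\bigcap_n\ker\mu_n$, and the condition in (b) follows.
\end{proof}

\section{First results}

A compact space contains $\beta\omega$ if and only if it maps continuously onto $[0,1]^\cont$. We begin by showing, in ZFC, that $\cont$ can be lowered to $\non$ in the result of \cite{BKS-metr} quoted above.

\begin{thm}\label{cube}
If a compact space $K$ maps continuously onto $[0,1]^{\non}$, then $C_p(K)$ has a metrizable quotient.
\end{thm}
\begin{proof}
Let $\kappa=\non$ and let $\pair{g_\xi:\xi<\kappa}$ be the coordinates of a continuous map of $K$ onto $[-1,1]^\kappa$. Fix a non-null set $\{r_\xi:\omega\leq\xi<\kappa\}\subset\{-1,1\}^\omega$. For $i<\omega$ choose $d_i\in K$ such that $g_i(d_i)=1$, $g_j(d_i)=-1$ for $j\in\omega\setminus\{i\}$, and $g_\xi(d_i)=r_\xi(i)$ for $\omega\leq\xi<\kappa$. Let $D=\{d_i:i<\omega\}$. The functions $e_i=g_i^+\prod_{j<i}g_j^-$ take values in $[0,1]$ and have pairwise disjoint cozero sets. Moreover, $e_i(d_i)=1$ and $e_i$ vanishes on $\overline{D}\setminus\{d_i\}$.

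Partition $\omega$ into sets $F_n$ with $|F_n|=2^n$ and let $\mu_n=2^{-n}\sum_{i\in F_n}\delta_{d_i}$. Suppose that $\nu\in L(K)$ vanishes on $Z=\bigcap_n\ker\mu_n$. By Lemma \ref{duality} it suffices to show that $\nu$ is in the span of the $\mu_n$. Every function that vanishes on $D$ is in $Z$, so the support $S$ of $\nu$ is contained in $\overline{D}$.

Assume that there is $x\in S\setminus D$. Take $f\in C(K)$ with $f(x)=1$ that vanishes on $S\setminus\{x\}$ and on each of the finitely many sets $\{d_i:i\in F_n\}$ that meet $S$. For a random $r\in\{-1,1\}^\omega$, the square of $2^{-n}\sum_{i\in F_n}f(d_i)r(i)$ has expectation at most $2^{-n}\|f\|_\infty^2$. So these averages tend to $0$ almost surely. Hence there is $\xi\geq\omega$ such that $a_n=\mu_n(fg_\xi)$ tends to $0$. The function
$$
h=fg_\xi-\sum_{n<\omega}a_n\sum_{i\in F_n}e_i
$$
is continuous, belongs to $Z$ and vanishes on $S\setminus\{x\}$. Since $|g_\xi|=1$ on $\overline{D}$, we have $|h(x)|=1$. Thus $\nu(h)\neq0$, a contradiction.

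Therefore $S\subset D$. If $i,j\in F_n$, then $e_i-e_j\in Z$, so $\nu$ gives the same mass to $d_i$ and $d_j$. This means that $\nu$ is a linear combination of the $\mu_n$.
\end{proof}

\section{Adding random reals}

We now show that under (R1) and (R2), Theorems \ref{JN} and \ref{cube} together cover all infinite compact spaces. The measure-theoretic tools are known. Lemma \ref{largetype} is essentially a case of a theorem of Plebanek \cite{plebanek}; we include a proof to show that (R1) is enough. The recursion in Theorem \ref{positive} follows Haydon, Levy and Odell \cite{HLO} and Krupski and Plebanek \cite{KP}. For the use of uniformly distributed sequences, compare \cite{mercourakis} and \cite{KSZ}.

\begin{lemma}\label{largetype}
Assume (R1). If a compact space $K$ carries a Radon probability measure $\lambda$ such that $L_1(\lambda)$ has density at least $\aleph_2$, then $K$ maps continuously onto $[0,1]^{\omega_2}$.
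\end{lemma}
\begin{proof}
By Maharam's theorem, after restricting $\lambda$ to a Borel set and normalizing, we may identify its measure algebra with that of $2^\theta$ for some $\theta\geq\aleph_2$. For $\xi<\theta$ and $t<2$, let $b_\xi^t$ be the class of $\{s\in2^\theta:s(\xi)=t\}$. Choose disjoint compact sets $L_\xi^0,L_\xi^1\subset K$ of measure greater than $1/4$ whose classes lie below $b_\xi^0$ and $b_\xi^1$, respectively. The class of $L_\xi^t$ can be written as $b_\xi^t\wedge c_\xi^t$, where $c_\xi^t$ does not depend on the coordinate $\xi$ and has measure greater than $1/2$. So $c_\xi=c_\xi^0\wedge c_\xi^1$ is non-zero, and it depends on a countable set $J_\xi$ of coordinates with $\xi\notin J_\xi$.

Some subset of $\theta$ of size $\aleph_2$ is closed under $\xi\mapsto J_\xi$, and we may assume that it is $\omega_2$. Pressing down on the ordinals of cofinality $\omega_1$ gives an infinite $\gamma<\omega_2$ such that $J_\xi\cap\xi\subset\gamma$ for $\aleph_2$ many $\xi>\gamma$. As $\gamma$ is the union of a non-decreasing $\omega_1$-chain of countable sets, one countably infinite $R\subset\gamma$ contains $J_\xi\cap\xi$ for $\aleph_2$ many of these $\xi$. Thinning out, we get $S\subset\omega_2\setminus\gamma$ of size $\aleph_2$ such that the sets $(J_\xi\cup\{\xi\})\setminus R$, for $\xi\in S$, are pairwise disjoint.

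Represent $c_\xi$ by a Borel subset of $2^{R\cup J_\xi}$, and let $P_\xi$ be the set of all $r\in2^R$ at which its section has positive measure. Then $P_\xi$ has positive measure, and so does its set of Lebesgue density points. By (R1), $2^R$ has a subset of size $\aleph_1$ and outer measure $1$. So, shrinking $S$ to a set of the same size, we may assume that the $P_\xi$ with $\xi\in S$ have a common density point. Then any finitely many of them have an intersection of positive measure. By Fubini's theorem, $\bigwedge_{\xi\in F}(c_\xi\wedge b_\xi^{t(\xi)})\neq0$ for every finite $F\subset S$ and every $t\in2^F$.

By compactness, $\bigcap_{\xi\in S}L_\xi^{t(\xi)}\neq\emptyset$ for all $t\in2^S$. Hence the closed set $\bigcap_{\xi\in S}(L_\xi^0\cup L_\xi^1)$ maps continuously onto $2^S$, and so onto $[0,1]^{\omega_2}$. This map extends to $K$ by Tietze's theorem.
\end{proof}

\begin{thm}\label{positive}
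Assume (R1) and (R2). Then $C_p(K)$ has a separable metrizable quotient for every infinite compact space $K$.
\end{thm}
\begin{proof}
If $K$ is scattered, it has a convergent sequence of distinct points $x_n$, and Theorem \ref{JN} applies to $\frac12(\delta_{x_{2n}}-\delta_{x_{2n+1}})$. Otherwise there are a continuous surjection $\pi:K\to[0,1]$ and a Radon probability measure $\lambda_0$ on $K$ whose image under $\pi$ is Lebesgue measure.

We try to define functions $f_\xi\in C(K)$ for $\xi<\omega_2$ and Radon probability measures $\lambda_\xi$ for $\xi\leq\omega_2$. Let $E_\xi$ be the closed subalgebra of the Banach algebra $C(K)$ generated by $1$, $\pi$ and $\{f_\eta:\eta<\xi\}$. We require that $\lambda_\xi$ agree with $\lambda_\eta$ on $E_\eta$ whenever $\eta<\xi$. At limit steps such a measure exists by weak$^*$ compactness. Given $\lambda_\xi$, suppose that a different Radon probability measure $\lambda'$ agrees with it on $E_\xi$. Choose $f_\xi$ with $\lambda'(f_\xi)-\lambda_\xi(f_\xi)=2$ and put $\lambda_{\xi+1}=\frac12(\lambda_\xi+\lambda')$. For $\eta<\xi$ we have
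$$
\lambda_{\xi+1}(|f_\xi-f_\eta|)\geq\tfrac12\big(\lambda'(f_\xi-f_\eta)-\lambda_\xi(f_\xi-f_\eta)\big)=1.
$$
If there is no such $\lambda'$, we stop.\vskip6pt

\noindent{\it Case 1:} The recursion does not stop. Since $|f_\xi-f_\eta|\in E_{\xi+1}$ for $\eta<\xi$, the functions $f_\xi$ are at mutual distance at least $1$ in $L_1(\lambda_{\omega_2})$. Lemma \ref{largetype} and Theorem \ref{cube} give a metrizable quotient.\vskip6pt

\noindent{\it Case 2:} The recursion stops at $\xi<\omega_2$. Let $\lambda=\lambda_\xi$ and give $K^\omega$ the Radon product measure. The image of $\lambda$ under $\pi$ is Lebesgue measure, so almost every sequence $\pair{x_i:i<\omega}\in K^\omega$ is one-to-one. For each $f\in C(K)$, the strong law of large numbers shows that almost every sequence satisfies $\frac1n\sum_{i<n}f(x_i)\to\lambda(f)$. As $E_\xi$ has density at most $\aleph_1$, (R2) gives a one-to-one sequence for which this holds for all $f\in E_\xi$.

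Let $\nu_n=2^{-n}\sum\{\delta_{x_i}:2^n\leq i<2^{n+1}\}$. Every weak$^*$ cluster point of $\pair{\nu_n:n<\omega}$ agrees with $\lambda$ on $E_\xi$, and so equals $\lambda$. Thus $\nu_n(f)\to\lambda(f)$ for all $f\in C(K)$, and Theorem \ref{JN} applies to $\frac12(\nu_{2n}-\nu_{2n+1})$.
\end{proof}

\section{A counterexample built with towers}

In this section an \emph{algebra} is a Boolean subalgebra of $\powerw$ that contains the finite sets. The Stone space $K_\B$ of an algebra $\B$ is a compactification of $\omega$, and we identify the members of $\B$ with its clopen sets. A \emph{measure on $\B$} is finite, non-negative and finitely additive; we identify it with a Radon measure on $K_\B$. If $\B\subset\C$, we regard $C(K_\B)$ as a subspace of $C(K_\C)$.

Our space will come from an increasing $\omega_1$-chain of countable algebras. At any given step we only see the restriction of a measure to a countable algebra, so we have to control all of its extensions at once.

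An \emph{extension} of a measure $\rho$ on $\B$ is a measure on $\powerw$ that agrees with $\rho$ on $\B$. Extensions exist by the Hahn-Banach theorem. For $E\subset\omega$, let $\rho^*(E)$ be the supremum of $\tilde\rho(E)$ over all extensions $\tilde\rho$. The function $\rho^*$ is monotone, subadditive and equal to $\rho$ on $\B$. We will use the following remark.
\begin{itemize}
 \item[$(*)$] If $\nu$ is a measure on an algebra $\A\supset\B$ and $\nu\rest\B\leq\rho$, then $\nu\leq\rho^*$ on $\A$.
\end{itemize}
Indeed, the sum of an extension of $\nu$ and an extension of $\rho-\nu\rest\B$ is an extension of $\rho$.

Let $\B\subset\C$. A sequence of measures $\rho_k$ on $\B$ \emph{converges on $\C$} if there is a measure $\bar\rho$ on $\C$ such that $\tilde\rho_k(E)\to\bar\rho(E)$ for every $E\in\C$ and every choice of extensions $\tilde\rho_k$. For each $E$ the convergence is then uniform in the choice of extensions. In particular, $\rho_k^*(E)\to\bar\rho(E)$.

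A \emph{promise} is a triple $p=\pair{\B,\C,\pair{\rho_k:k<\omega}}$, labelled either \emph{weak} or \emph{strong}, where $\B\subset\C$ are countable algebras and the $\rho_k$ are non-negative elements of $L(K_\B)$ of norm at most $2$ with pairwise disjoint supports. For a strong promise we also require that $\pair{\rho_k:k<\omega}$ converge on $\C$. Given an infinite $I\subset\omega$, let $\Alg(p,I)$ be the family of all $E\subset\omega$ such that
$$
\begin{array}{ll}
\displaystyle\lim_{k\in I}\ \inf_{E'\in\C}\rho_k^*(E\triangle E')=0, & \textrm{if $p$ is weak,}\\[10pt]
\displaystyle\inf_{E'\in\C}\ \limsup_{k\in I}\rho_k^*(E\triangle E')=0, & \textrm{if $p$ is strong.}
\end{array}
$$
By subadditivity, $\Alg(p,I)$ is an algebra containing $\C$. If $J$ is infinite and $J\setminus I$ is finite, then $\Alg(p,I)\subset\Alg(p,J)$. We say that an algebra $\D$ \emph{keeps $p$ on $I$} if $\C\subset\D\subset\Alg(p,I)$.

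\begin{lemma}\label{converge}
Let $\D$ be a countable algebra that keeps $p=\pair{\B,\C,\pair{\rho_k:k<\omega}}$ on $I$.
\begin{itemize}
 \item[(a)] If $p$ is strong, then $\pair{\rho_k:k\in I}$ converges on $\D$.
 \item[(b)] If $p$ is weak and $\nu_k$ are measures on $\C$ with $\nu_k\rest\B\leq\rho_k$, then there is an infinite $J\subset I$ such that $\pair{\nu_k:k\in J}$ converges on $\D$.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), let $\bar\rho$ be the limit on $\C$. Given $E\in\D$ and $\varepsilon>0$, choose $E'\in\C$ with $\limsup_{k\in I}\rho_k^*(E\triangle E')<\varepsilon$. For large $k\in I$, every extension of $\rho_k$ gives $E$ a value within $\varepsilon$ of $\bar\rho(E')$. As $\varepsilon$ is arbitrary, these values converge to a limit that does not depend on the extensions.

For (b), fix extensions $\tilde\nu_k$. Since $\D$ is countable, there is an infinite $J\subset I$ along which $\tilde\nu_k(E)$ converges for all $E\in\D$. By $(*)$, two extensions of $\nu_k$ differ at $E$ by at most $2\inf_{E'\in\C}\rho_k^*(E\triangle E')$, and this tends to $0$ along $I$.
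\end{proof}

The next lemma is the successor step of the construction. It adds one set and one strong promise. Provided that this promise is kept from then on, the given sequence cannot witness a separable quotient together with functions from $C(K_\D)$.

\begin{lemma}\label{step}
Let $\B\subset\D$ be countable algebras, and let $\pair{\mu_n:n<\omega}$ be a disjoint sequence on $K_\B$ such that $\pair{\mu_n^+:n<\omega}$ and $\pair{\mu_n^-:n<\omega}$ converge on $\D$. Let $P$ be a non-empty countable family of promises such that $\D$ keeps each $p\in P$ on a set $I_p$. Then there are a countable algebra $\D'\supset\D$ and a strong promise $q=\pair{\B,\D',\pair{\tau_j:j<\omega}}$ with the following properties.
\begin{itemize}
 \item[(a)] $\D'$ keeps each $p\in P$ on some infinite $I_p'\subset I_p$.
 \item[(b)] Let $u$ be a free ultrafilter on $\omega$ and let $\A$ be an algebra with $\D'\subset\A\subset\bigcup_{I\in u}\Alg(q,I)$. Let $\nu_n\in L(K_\A)$ satisfy $\nu_n^\pm\rest\B=\mu_n^\pm$. Then there are distinct $x_0,x_1\in K_\A$ such that $f(x_0)=f(x_1)$ for every $f\in C(K_\D)$ and for every $f\in C(K_\A)$ with $\nu_n(f)\to0$.
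\end{itemize}
\end{lemma}
\begin{proof}
Let $\lambda^+$ and $\lambda^-$ be the limits on $\D$ of the positive and the negative parts; they need not be mutually singular. Then $\lambda=\lambda^++\lambda^-$ is a probability measure. Changing all signs if necessary, we may assume that $\lambda^+(\omega)\geq1/2$. Write $\D=\{W_i:i<\omega\}$ with $W_0=\emptyset$ and $W_1=\omega$. List $P$ as $\pair{p_j:j<\omega}$, with each promise appearing infinitely often.

By recursion on $j$ we choose sets $V_j,U_j,A_j\in\D$. The set $V_j$ protects one term of the promise $p_j$, while $A_j$ copies the sets $W_0,\dots,W_j$ onto $j+1$ different terms of the given sequence. Write $A_{<j}=\bigcup_{l<j}A_l$.

At step $j$, let $p_j=\pair{\B',\C',\pair{\rho_k:k<\omega}}$. The supports of the $\rho_k$ are pairwise disjoint, so their measures with respect to $\lambda\rest\B'$ tend to $0$. Using this, the fact that $\D$ keeps $p_j$, and Lemma \ref{converge}(a), choose $k_j\in I_{p_j}$ larger than all previous $k_l$, and $V_j\in\B'$, such that
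\begin{itemize}
 \item[(1)] $V_j$ contains the support of $\rho_{k_j}$ and $\lambda(V_j)<2^{-j-4}$;
 \item[(2)] if $p_j$ is weak, then $\rho_{k_j}^*(A_{<j}\triangle E')<2^{-j}$ for some $E'\in\C'$;
 \item[(3)] if $p_j$ is strong and $\bar\rho$ is the limit of $\pair{\rho_k:k\in I_{p_j}}$ on $\D$, then $\rho_{k_j}^*(A_l)<\bar\rho(A_l)+4^{-j}$ for all $l<j$.
\end{itemize}
Let $B_j=\bigcup_{l\leq j}V_l\cup\bigcup_{l<j}U_l$. The measures of the supports of the $\mu_n$ with respect to $\lambda\rest\B$ also tend to $0$. So we can choose distinct indices $n(j,0),\dots,n(j,j)$, larger than all those used before, and pairwise disjoint sets $U_{j,i}^+,U_{j,i}^-\in\B$ for $i\leq j$, such that
\begin{itemize}
 \item[(4)] every extension of $\mu_{n(j,i)}^\pm$ is within $2^{-j}$ of $\lambda^\pm$ on all Boolean combinations of $W_0,\dots,W_j$, $B_j$ and $A_{<j}$;
 \item[(5)] $U_{j,i}^\pm$ contains the support of $\mu_{n(j,i)}^\pm$, and the union $U_j$ of these $2j+2$ sets has $\lambda(U_j)<2^{-j-4}$.
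\end{itemize}
We finish step $j$ by defining
$$
A_j=\bigcup_{i\leq j}(U_{j,i}^+\cap W_i)\setminus B_j.
$$
The sets $A_j$ are pairwise disjoint. Let $A\subset\omega$ be their union and let $\D'$ be the algebra generated by $\D$ and $A$.\vskip6pt

\noindent{\it Proof of (a).} Fix $p\in P$, with measures $\rho_k$, and let $I_p'=\{k_j:p_j=p\}$. It is enough to see that $A\in\Alg(p,I_p')$. Suppose that $p_j=p$. The set $A\setminus A_{<j}$ misses $V_j$, so $\rho_{k_j}^*(A\setminus A_{<j})=0$ by (1). If $p$ is weak, we are done by (2). If $p$ is strong, then (3) gives
$$
\rho_{k_j}^*(A\setminus A_{<m})\leq\sum_{l\geq m}\bar\rho(A_l)+j4^{-j}\qquad\textrm{for }m\leq j.
$$
The series $\sum_l\bar\rho(A_l)$ converges because the $A_l$ are pairwise disjoint. Since each $A_{<m}$ belongs to $\Alg(p,I_p')$, it follows that $A$ does too.\vskip6pt

\noindent{\it Definition of $q$.} In the space $K_\D$, let $O$ be the union of the clopen sets $A_j$ and let $F$ be the complement of the union of the clopen sets $B_j$. Then $O\cap F=\emptyset$, and $\lambda^+(F)\geq1/4$ by (1) and (5). Let $\sigma\neq0$ be the restriction of $\lambda^+$ to $F$.

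Every extension of $\mu_{n(j,i)}^\pm$ is concentrated on $U_{j,i}^\pm$. Since $A_l\cap U_j=\emptyset$ for $l>j$, the set $A$ agrees with $A_{<j}\cup(W_i\setminus B_j)$ on $U_{j,i}^+$, and with $A_{<j}$ on $U_{j,i}^-$. Fix $i<\omega$ and $W\in\D$, and let $j\to\infty$. By (4), for any choice of extensions,
$$
\tilde\mu_{n(j,i)}^+(W\cap A)\to\lambda^+\big(W\cap(O\cup(W_i\cap F))\big),\qquad
\tilde\mu_{n(j,i)}^-(W\cap A)\to\lambda^-(W\cap O).
$$
So $\pair{\mu_{n(j,i)}^\pm:j\geq i}$ converges on $\D'$ to a measure $\lambda_i^\pm$.

View $K_{\D'}$ as a subspace of $K_\D\times2$, where the second coordinate is $1$ exactly on $A$. The limits above say that $\lambda_i^+$ is the image of $\lambda^+$ under $z\mapsto\pair{z,\chi_{O\cup(W_i\cap F)}(z)}$, and that $\lambda_i^-$ is the image of $\lambda^-$ under $z\mapsto\pair{z,\chi_O(z)}$. Recalling that $W_0=\emptyset$ and $W_1=\omega$, we obtain
\begin{itemize}
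 \item[(6)] $\lambda_i^-=\lambda_0^-$ and $\lambda_i^+-\lambda_0^+=(\sigma\rest W_i)\times(\delta_1-\delta_0)$ for all $i<\omega$;
 \item[(7)] $\sigma\times\delta_t\leq\lambda_t^+$ for $t<2$.
\end{itemize}

Put $\tau_j=\sum_{i\leq j}2^{-i}|\mu_{n(j,i)}|$. These measures have norm at most $2$ and pairwise disjoint supports. The restriction of an extension of $\tau_j$ to $U_{j,i}^\pm$ is an extension of $2^{-i}\mu_{n(j,i)}^\pm$. Therefore $\pair{\tau_j:j<\omega}$ converges on $\D'$ to $\tau=\sum_i2^{-i}(\lambda_i^++\lambda_i^-)$, and $q$ is a strong promise.\vskip6pt

\noindent{\it Proof of (b).} For $E\in\A$ let $\varphi(E)=\lim_{j\to u}\tau_j^*(E)$. Then $\varphi$ is monotone, subadditive and equal to $\tau$ on $\D'$. By the hypothesis on $\A$, the algebra $\D'$ is dense in $\A$ for the pseudometric $\varphi(E\triangle E')$. The Boolean operations are uniformly continuous for this pseudometric, and the measure algebra of $\tau$ is metrically complete. So the natural map from $\D'$ into that measure algebra extends by continuity to a Boolean homomorphism on $\A$. This homomorphism induces a unital, multiplicative, bounded linear operator
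$$
h:C(K_\A)\to L_\infty(\tau)
$$
that sends each member of $C(K_{\D'})$ to its own class.

We claim that for all $i<\omega$ and $f\in C(K_\A)$,
\begin{itemize}
 \item[(8)] $\lim_{j\to u}\nu_{n(j,i)}^\pm(f)=\int h(f)\,d\lambda_i^\pm$.
\end{itemize}
It is enough to check this for $f=\chi_E$ with $E\in\A$. As functions of $E$, both sides are measures bounded by $2^i\varphi$. For the left side this follows from $(*)$, and for the right side from $\lambda_i^\pm\leq2^i\tau$. They agree on the dense subalgebra $\D'$ by the definition of $\lambda_i^\pm$, so (8) holds.

By (7), for $t<2$ the formula $h_t(f)(z)=h(f)(z,t)$ defines a unital multiplicative operator $h_t:C(K_\A)\to L_\infty(\sigma)$. We have $h_t(\chi_A)=t$, and $h_0(f)=h_1(f)$ for $f\in C(K_\D)$. Now let $f\in C(K_\A)$ satisfy $\nu_n(f)\to0$. By (8), $\int h(f)\,d(\lambda_i^+-\lambda_i^-)=0$ for every $i$. Subtracting the case $i=0$ and using (6), we get
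$$
\int_{W_i}\big(h_1(f)-h_0(f)\big)\,d\sigma=0\qquad\textrm{for all }i<\omega.
$$
The $W_i$ are all the clopen subsets of the compact, metrizable, zero-dimensional space $K_\D$. Hence $h_0(f)=h_1(f)$.

Finally, since $\sigma\neq0$, there is a unital multiplicative linear functional $\psi$ on $L_\infty(\sigma)$. Each $\psi\circ h_t$ is the evaluation at a point $x_t\in K_\A$. These two points are separated by $\chi_A$, and $f(x_0)=f(x_1)$ whenever $h_0(f)=h_1(f)$.
\end{proof}

\begin{thm}\label{example}
Assume CH. There is a zero-dimensional compactification $K$ of $\omega$ with the following property.
\begin{itemize}
 \item[$(\dagger)$] For every disjoint sequence $\pair{\nu_n:n<\omega}$ on $K$ and every countable $G\subset C(K)$, the set $G\cup\{f\in C(K):\nu_n(f)\to0\}$ does not separate the points of $K$.
\end{itemize}
Consequently, $C_p(K)$ has no separable quotient and no metrizable quotient.
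\end{thm}
\begin{proof}
We construct a non-decreasing chain $\pair{\A_\alpha:\alpha<\omega_1}$ of countable algebras, starting with the algebra of finite and cofinite sets. At each step at most two promises are made. For each promise $p$ made before step $\alpha$ we will have an infinite set $I_\alpha^p$ such that
\begin{itemize}
 \item[(i)] $\A_\alpha$ keeps $p$ on $I_\alpha^p$, and
 \item[(ii)] $I_\alpha^p\setminus I_\beta^p$ is finite whenever $\beta<\alpha$ and $I_\beta^p$ is defined.
\end{itemize}
At a limit step, take the union of the previous algebras and, for each $p$, an infinite pseudointersection of the previous sets $I_\beta^p$.

Each $K_{\A_\gamma}$ is compact and metrizable, so by CH it carries only $\aleph_1$ disjoint sequences. By the usual bookkeeping, at each step $\alpha$ we consider a pair $\pair{\gamma,\pair{\mu_n:n<\omega}}$, where $\gamma\leq\alpha$ and $\pair{\mu_n:n<\omega}$ is a disjoint sequence on $K_{\A_\gamma}$, in such a way that every pair is considered cofinally often.

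At step $\alpha$ we first make the weak promise $\pair{\A_\gamma,\A_\alpha,\pair{|\mu_n|:n<\omega}}$, which $\A_\alpha$ keeps on $\omega$. Suppose that $\pair{\mu_n:n<\omega}$ has a subsequence whose positive and negative parts converge on $\A_\alpha$. Apply Lemma \ref{step} to one such subsequence, with $\B=\A_\gamma$, $\D=\A_\alpha$ and all the promises made so far. Let $\A_{\alpha+1}=\D'$ and $I_{\alpha+1}^p=I_p'$, and make the strong promise $q$, with $I_{\alpha+1}^q=\omega$. If there is no such subsequence, leave the algebra and the sets unchanged. This completes the recursion.

Let $\A=\bigcup_{\alpha<\omega_1}\A_\alpha$ and $K=K_\A$. To prove $(\dagger)$, let $\pair{\nu_n:n<\omega}$ and $G$ be given. Choose $\gamma<\omega_1$ such that $G\subset C(K_{\A_\gamma})$ and $\A_\gamma$ separates the countably many points in the supports of the $\nu_n$. For every $\beta\geq\gamma$, the restrictions $\nu_n\rest\A_\beta$ form a disjoint sequence $s_\beta$ on $K_{\A_\beta}$, with positive and negative parts $\nu_n^\pm\rest\A_\beta$.

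Let $\beta\geq\gamma$ be a step at which $\pair{\gamma,s_\gamma}$ was considered, and let $\alpha>\beta$ be a step at which $\pair{\beta,s_\beta}$ was considered. The algebra $\A_\alpha$ keeps the weak promise made at step $\beta$ on some infinite set. By two applications of Lemma \ref{converge}(b), $s_\beta$ has a subsequence whose positive and negative parts converge on $\A_\alpha$. So at step $\alpha$ we applied Lemma \ref{step} to a subsequence of $s_\beta$ and made a strong promise $q$.

By (ii), there is a free ultrafilter $u$ containing all the sets $I_\xi^q$ with $\alpha<\xi<\omega_1$. By (i), $\A\subset\bigcup_{I\in u}\Alg(q,I)$. Now Lemma \ref{step}(b), applied to the corresponding subsequence of $\pair{\nu_n:n<\omega}$, gives points $x_0\neq x_1$ that witness $(\dagger)$.

For these points, $\delta_{x_0}-\delta_{x_1}$ is a non-zero element of $L(K)$ that vanishes on $G\cup\bigcap_n\ker\nu_n$. By Lemma \ref{duality}(b), $C_p(K)$ has no separable quotient, and hence no metrizable one.
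\end{proof}

Theorems \ref{random}, \ref{positive} and \ref{example} together give the independence result. For the compact-open topology we pass to a subspace of the example.

\begin{thm}\label{compactopen}
Assume CH. There is an infinite, separable, countably compact space $X$ such that $C_k(X)$ has no separable quotient.
\end{thm}
\begin{proof}
Let $K$ be as in Theorem \ref{example}. Since $|C(K)|=\aleph_1=\aleph_1^{\aleph_0}$, closing off in $\omega_1$ steps gives a set $X$ of size $\aleph_1$ with $\omega\subset X\subset K$ such that
\begin{itemize}
 \item[(a)] every countably infinite subset of $X$ has an accumulation point in $X$;
 \item[(b)] if the closures in $K$ of two subsets of $\omega$ meet, then they meet in $X$;
 \item[(c)] for every disjoint sequence on $X$ and every countable $G\subset C(K)$, the set $X$ contains two points that witness $(\dagger)$.
\end{itemize}
By (a), $X$ is countably compact, so every $f\in C(X)$ is bounded. If $r<s$ are reals, then by (b) the sets $\{n<\omega:f(n)\leq r\}$ and $\{n<\omega:f(n)\geq s\}$ have disjoint closures in $K$. By Taimanov's theorem \cite[3.2.1]{engelking}, $f\rest\omega$ extends continuously to $K$, and the extension agrees with $f$ on $X$. So every member of $C(X)$ is the restriction of a member of $C(K)$. Now (c) and Lemma \ref{duality}(b) show that $C_p(X)$ has no separable quotient.

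By Theorem \ref{JN}, $K$ has no non-trivial convergent sequences. It is a well-known consequence of the \v Cech-Posp\'i\v sil theorem that every compact space of size less than $2^{\aleph_1}$ is sequentially compact. Thus all compact subsets of $X$ are finite, and $C_k(X)=C_p(X)$.
\end{proof}

The proof of Theorem \ref{positive} uses compactness to find the points that carry the measures. So it does not tell us whether some hypothesis is needed in Theorem \ref{compactopen}.

\begin{ques}
Is there, in ZFC, an infinite Tychonoff space $X$ such that $C_p(X)$ has no separable quotient?
\end{ques}

\begin{thebibliography}{99}

\bibitem{BKS-metr} T. Banakh, J. K\k{a}kol and W. \'Sliwa, \emph{Metrizable quotients of $C_p$-spaces}, Topology Appl. 249 (2018), 95--102.

\bibitem{BKS-JN} T. Banakh, J. K\k{a}kol and W. \'Sliwa, \emph{Josefson-Nissenzweig property for $C_p$-spaces}, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. RACSAM 113 (2019), 3015--3030.

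\bibitem{DH} A. Dow and R. Hern\'andez-Guti\'errez, \emph{Reversible filters}, Topology Appl. 225 (2017), 34--45.

\bibitem{engelking} R. Engelking, \emph{General Topology}, Heldermann, Berlin, 1989.

\bibitem{fremlin} D. H. Fremlin, \emph{Measure Theory, Vol. 5: Set-theoretic Measure Theory}, Torres Fremlin, Colchester, 2008.

\bibitem{HLO} R. Haydon, M. Levy and E. Odell, \emph{On sequences without weak$^*$ convergent convex block subsequences}, Proc. Amer. Math. Soc. 100 (1987), 94--98.

\bibitem{KKS} J. K\k{a}kol, O. Kurka and W. \'Sliwa, \emph{The two-disjoint-copies property for compact spaces, homogeneity and connection with $C_p$-theory}, arXiv:2606.27568.

\bibitem{KSaxon} J. K\k{a}kol and S. A. Saxon, \emph{Separable quotients in $C_c(X)$, $C_p(X)$, and their duals}, Proc. Amer. Math. Soc. 145 (2017), 3829--3841.

\bibitem{KS} J. K\k{a}kol and W. \'Sliwa, \emph{Efimov spaces and the separable quotient problem for spaces $C_p(K)$}, J. Math. Anal. Appl. 457 (2018), 104--113.

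\bibitem{KSZ} J. K\k{a}kol, D. Sobota and L. Zdomskyy, \emph{The Josefson-Nissenzweig theorem, Grothendieck property, and finitely supported measures on compact spaces}, preprint, 2020.

\bibitem{KP} M. Krupski and G. Plebanek, \emph{A dichotomy for the convex spaces of probability measures}, Topology Appl. 158 (2011), 2184--2190.

\bibitem{kunen} K. Kunen, \emph{Random and Cohen reals}, in: Handbook of Set-Theoretic Topology, North-Holland, Amsterdam, 1984, 887--911.

\bibitem{mercourakis} S. Mercourakis, \emph{Some remarks on countably determined measures and uniform distribution of sequences}, Monatsh. Math. 121 (1996), 79--111.

\bibitem{plebanek} G. Plebanek, \emph{Nonseparable Radon measures and small compact spaces}, Fund. Math. 153 (1997), 25--40.

\bibitem{schaefer} H. H. Schaefer, \emph{Topological Vector Spaces}, Springer, New York, 1971.

\bibitem{SS} Z. Silber and D. Sobota, \emph{Symmetric compactifications of the integers and separable quotients of spaces $C_p(X)$}, arXiv:2609.18904.

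\bibitem{talagrand} M. Talagrand, \emph{Un nouveau $C(K)$ qui poss\`ede la propri\'et\'e de Grothendieck}, Israel J. Math. 37 (1980), 181--191.

\end{thebibliography}

\end{document}
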